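\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,booktabs}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\DeclareMathOperator{\supp}{supp}

\title{Relative fair aggregation on arbitrary belief domains:\\ redundancy, disagreement, and normalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kurata and Nakamura characterized the \textit{relative fair aggregation rules} by six axioms imposed at all belief profiles. This paper describes the rules that satisfy those axioms on an arbitrary set of belief profiles. This includes the case in which their axiom of belief irrelevance is dropped with nothing in its place. Their characterization holds on a domain if and only if every two individuals have mutually singular beliefs at some profile and the attainable vectors of event probabilities are dense in the unit cube. Continuity in tastes removes the first condition, so the characterization extends to mutually absolutely continuous beliefs. With, in addition, a variant of their independence axiom, we characterize rules whose weight sets depend on beliefs. The main tool is an explicit formula for the utility vectors that can be reached by repeatedly adding redundant outcomes.
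\end{abstract}

\section{Introduction}

Harsanyi (1955) derived utilitarianism from the Pareto principle and expected utility. His conclusion ignores ex-ante fairness (Diamond, 1967), and it generally fails when beliefs differ (Mongin, 1995). Sprumont (2018, 2019) responded to the latter difficulty with a multi-profile Savage framework in which society need not maximize expected utility. In that framework, Kurata and Nakamura (2025), henceforth KN, introduced the relative fair aggregation rules. Such a rule rescales each utility to the unit interval and values an act by the smallest of a fixed set of weighted sums. Their Theorem~1 characterizes these rules by six axioms: weak Pareto principle, event continuity, belief irrelevance, independence of redundant outcomes, weak preference for mixing, and restricted certainty independence.

That theorem leaves three questions.
\begin{enumerate}[label=(\roman*)]
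\item \textit{Extreme disagreement.} Its proof passes through a profile at which each individual is certain of an event that all the others consider impossible. Which belief profiles must really be admitted?
\item \textit{Belief irrelevance.} KN stress that this axiom is essential to their argument. What do the other five axioms imply?
\item \textit{Belief-dependent weights.} Sprumont's utilitarian and Nashian weights may vary with beliefs. Can the corresponding relative fair rules be characterized using independence of redundant outcomes?
\end{enumerate}

This paper answers these questions by imposing the axioms on an arbitrary set $\Q$ of belief profiles. KN's setting is the largest choice of $\Q$. Dropping belief irrelevance amounts to treating each singleton $\Q$ separately.

Our starting point is that redundancy is not transitive when beliefs differ. Once a redundant outcome has been added, betting on it creates new utility vectors, and these become redundant in turn. Iterating has the same effect as betting on many independent draws of the state. Proposition~\ref{prop:hull} computes exactly the set of vectors reached in this way, which we call the \textit{hull} of the problem.

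Theorem~\ref{thm:class} then classifies, for every $\Q$, the event-continuous rules that satisfy the other five axioms. Such a rule chooses a monotone, midpoint-convex ordering on each hull. The only further constraint is that one of these orderings has the relative fair form on the set $Z$ of vectors of event probabilities.

Our main theorem (Theorem~\ref{thm:main}) says that the six axioms characterize the relative fair rules \textit{if and only if} $\Q$ is \textit{separating} (every two individuals have mutually singular beliefs at some profile) and \textit{rich} ($Z$ is dense in the cube). KN's theorem is the case of the universal domain. Theorem~\ref{thm:var} shows that each of the two conditions is removed by strengthening one axiom. If both axioms are strengthened, it is enough that $\Q$ be \textit{diverse}: every two individuals disagree at some profile. Each entry below is necessary and sufficient.

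\begin{center}
\begin{tabular}{lcc}
\toprule
 & restricted certainty indep. & extreme certainty indep.\\
\midrule
event continuity & separating and rich & separating\\
taste continuity & rich & diverse\\
\bottomrule
\end{tabular}
\end{center}

One might hope that KN's axioms without belief irrelevance characterize relative fair rules with belief-dependent weight sets. This is false: they force that form only where beliefs are pairwise singular. The two strengthened axioms force it exactly where beliefs are pairwise distinct (Corollary~\ref{cor:nobi}).

The paper proceeds as follows. Sections~\ref{sec:setup} and~\ref{sec:rules} introduce the model and the rules. Section~\ref{sec:main} develops the characterizations, Section~\ref{sec:special} treats two special cases, and Section~\ref{sec:disc} discusses earlier work. The proofs are in Appendix~\ref{app}. Appendix~\ref{app:gen} extends the belief-dependent characterization to profiles at which some beliefs coincide.

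\section{Setup}\label{sec:setup}

We use the model of Sprumont and KN, written in terms of normalized utilities. There are individuals $N=\{1,\dots,n\}$ with $n\ge2$, a measurable state space $(\Omega,\Sigma)$, and an infinite set $\mathbb X$ of outcomes. The set $\mathcal P$ of \textit{beliefs} consists of the countably additive nonatomic probability measures on $\Sigma$, and is assumed nonempty. All partitions are finite and measurable.

A \textit{taste profile} is a pair $(X,u)$, where $X\subset\mathbb X$ is finite and $u:X\to[0,1]^N$ satisfies $\min_Xu_i=0$ and $\max_Xu_i=1$ for every $i$. A \textit{problem} is a triple $(X,u,p)$ with $p\in\mathcal P^N$. An \textit{act} is a measurable map $f:\Omega\to X$, and its utility vector $U(f)$ is given by
\[
U_i(f)=\int_\Omega u_i(f(\omega))\,dp_i(\omega).
\]
A nontrivial subjective expected utility preference determines $(u_i,p_i)$ uniquely, so these are exactly KN's problems. Outcomes are regarded as constant acts, and we often name an outcome by its utility vector. The act $fEg$ equals $f$ on $E$ and $g$ elsewhere. We write $\zero$ and $\one$ for the constant vectors, $e_i$ for the unit vectors, and $a\gg b$ if $a_i>b_i$ for all $i$.

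Lyapunov's theorem states that the range of a nonatomic finite-dimensional vector measure is compact and convex (Aliprantis and Border, 2006, Theorem~13.33). Hence every event can be split in any given proportions simultaneously for $p_1,\dots,p_n$. In particular, for acts $f,g$ and $\alpha\in(0,1)$ there is a \textit{pseudo-mixed act} $f_\alpha g$, whose outcome distribution under each $p_i$ is the $\alpha$-mixture of those of $f$ and $g$ (KN, Proposition~1). It satisfies $U(f_\alpha g)=\alpha U(f)+(1-\alpha)U(g)$.

A \textit{belief domain} is a nonempty set $\Q\subset\mathcal P^N$. An \textit{aggregation rule on $\Q$} assigns an ordering (a complete and transitive relation) $\R$ over acts to each problem with $p\in\Q$. Its strict part is $\mathbf P$. Axioms are imposed only on such problems. Put
\[
Z(p)=\{(p_1(E),\dots,p_n(E)):E\in\Sigma\},\qquad Z=\bigcup_{p\in\Q}Z(p).
\]
Each $Z(p)$ is compact and convex and contains the diagonal $\{c\one:0\le c\le1\}$.

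\begin{definition}
The domain $\Q$ is
\begin{itemize}[nosep]
\item \textit{diverse} if, for all $i\ne j$, some $p\in\Q$ has $p_i\ne p_j$;
\item \textit{separating} if, for all $i\ne j$, there are $p\in\Q$ and $E\in\Sigma$ with $p_i(E)=1$ and $p_j(E)=0$;
\item \textit{rich} if $Z$ is dense in $[0,1]^N$.
\end{itemize}
\end{definition}

Separating domains and rich domains are diverse, and $\mathcal P^N$ has all three properties. A rich domain need not be separating (Section~\ref{sec:equiv}). A separating domain need not be rich: for $n=3$, take the profiles at which two individuals agree and the third has a belief singular to theirs.

\section{Relative fair aggregation rules}\label{sec:rules}

A \textit{weight set} is a nonempty closed convex subset $\M$ of the unit simplex $\Delta_N$. Write $m_\M(z)=\min_{\mu\in\M}\mu\cdot z$.

\begin{definition}
A rule on $\Q$ is \textbf{\textit{relative fair}} if there is a weight set $\M$ such that $m_\M(U(\cdot))$ represents the social ordering in every problem. It is \textbf{\textit{belief-weighted relative fair}} if there are weight sets $\M(p)$, $p\in\Q$, such that $m_{\M(p)}(U(\cdot))$ represents the social ordering in every problem with belief profile $p$.
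\end{definition}

The first class is KN's. The second also contains Sprumont's (2019) belief-weighted relative utilitarian rules. It allows, for example, society's concern for the worst off to depend on how far apart the beliefs are.

\section{Main characterization}\label{sec:main}

All the axioms in this section are KN's, except for \textit{taste continuity} and \textit{extreme certainty independence}.

\subsection{Basic axioms}

\begin{description}
\item[Weak Pareto Principle (WP).] In every problem, $U(f)\ge U(g)$ implies $f\,\R\,g$, and $U(f)\gg U(g)$ implies $f\,\mathbf P\,g$.
\item[Event Continuity (EC).] In every problem, if $f\,\mathbf P\,g$ and $x\in X$, then there is a partition of $\Omega$ each of whose cells $E$ satisfies $f\,\mathbf P\,xEg$ and $xEf\,\mathbf P\,g$.
\end{description}

As an alternative to EC, we consider continuity in individual preferences, in the spirit of Dhillon and Mertens (1999) and Brandl (2021). Here beliefs are held fixed.

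\begin{description}
\item[Taste Continuity (TC).] If $u^t\to u$ and $f\,\R\,g$ in every problem $(X,u^t,p)$, then $f\,\R\,g$ in the problem $(X,u,p)$.
\end{description}

\subsection{Inter-problem axioms and hulls}

A problem $(X',u',p)$ is a \textit{redundant-outcome expansion} of $(X,u,p)$ if $X\subset X'$, $u'$ extends $u$, and each $u'(x')$ equals $U(f)$ for some $X$-valued act $f$. This agrees with KN's definition in terms of preferences, since such an expansion changes neither beliefs nor utility ranges.

\begin{description}
\item[Belief Irrelevance (BI).] For $p,p'\in\Q$, the problems $(X,u,p)$ and $(X,u,p')$ have the same social ranking of constant acts.
\item[Independence of Redundant Outcomes (IRO).] A redundant-outcome expansion leaves the social ranking of the original acts unchanged.
\end{description}

To see what repeated use of IRO does, let $n=2$, $p_1(E)=2/3$ and $p_2(E)=1/3$, and suppose the beliefs agree conditionally on $E$ and on its complement. Start from the outcomes $x=(1,0)$ and $y=(0,1)$. Every act has $U_1+U_2\le4/3$, and $xEy$ yields $z=(2/3,2/3)$. After $z$ is added, $xEz$ and $zEy$ yield $(8/9,4/9)$ and $(4/9,8/9)$. After these are added, one more bet on $E$ yields $(20/27,20/27)$. This is the payoff from choosing between $x$ and $y$ by the majority of three independent draws. Further steps approach $(1,1)$ but never reach it.

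A \textit{$\Q$-mixture} of vectors $z^1,\dots,z^L$ is a vector $\big(\sum_kp_i(E_k)z^k_i\big)_{i\in N}$, where $p\in\Q$ and $(E_k)$ is a partition. The \textit{hull} $K(V)$ of a finite nonempty $V\subset[0,1]^N$ is the smallest set that contains $V$ and is closed under $\Q$-mixtures. It is convex by Lyapunov's theorem. The hull of a taste profile, or of a problem, is $K(u(X))$. Let $\mathcal K$ be the collection of hulls of taste profiles. It contains $K^0=K(\{\zero,\one\})$, which includes $Z$, and it contains the cube $[0,1]^N=K(\{0,1\}^N)$.

Call a nonempty $T\subset N$ \textit{overlapping} if, for every $p\in\Q$, every partition has a cell that has positive probability for all members of $T$. A pair is overlapping exactly when its beliefs are mutually singular at no profile in $\Q$. A profile $\pi=(\pi_i)_{i\in N}$ of lotteries on $V$ is \textit{admissible} if
\begin{enumerate}[label=(A\arabic*),nosep,leftmargin=3.5em]
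\item $\pi_i=\pi_j$ whenever $p_i=p_j$ for all $p\in\Q$;
\item $\supp\pi_i\subset\supp\pi_j$ whenever $p_i$ is absolutely continuous with respect to $p_j$ for all $p\in\Q$;
\item $\bigcap_{i\in T}\supp\pi_i\ne\emptyset$ whenever $T$ is overlapping.
\end{enumerate}

\begin{proposition}\label{prop:hull}
For every belief domain and every finite nonempty $V\subset[0,1]^N$,
\[
K(V)=\Big\{\Big(\sum_{v\in V}\pi_i(v)\,v_i\Big)_{i\in N}:\ \pi\text{ is admissible}\Big\}.
\]
In particular, every $K\in\mathcal K$ includes $(0,1)^N$ if $\Q$ is diverse, and equals $[0,1]^N$ if $\Q$ is separating.
\end{proposition}

An ordering $\succsim$ on a convex set is \textit{monotone} if $a\ge b$ implies $a\succsim b$ and $a\gg b$ implies $a\succ b$. It is \textit{midpoint-convex} if $a\succsim b$ implies $\frac12(a+b)\succsim b$, and \textit{continuous} if its strict contour sets are relatively open. A function is called monotone if the ordering it represents is. A family $(\succsim_K)_{K\in\mathcal K}$ of orderings, one on each hull, \textit{induces} the rule for which
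\[
f\,\R\,g\iff U(f)\succsim_KU(g)\quad\text{in every problem with hull }K.
\]

\begin{lem}\label{lem:family}
A rule on $\Q$ satisfies WP, BI and IRO if and only if it is induced by a family of monotone orderings.
\end{lem}

Thus the hull is exactly the information about the feasible set that society may use. The next lemma gives two situations in which this information drops out.

\begin{lem}\label{lem:single}
Let a rule on $\Q$ satisfy WP, BI and IRO. Suppose that either (a) $\Q$ is separating and EC holds, or (b) $\Q$ is diverse and TC holds. Then there is a continuous monotone $\psi:[0,1]^N\to\mathbb R$, with $\psi(c\one)=c$ for $c\in[0,1]$, such that $\psi(U(\cdot))$ represents the social ordering in every problem. Conversely, on any domain, a rule of this form satisfies WP, BI, IRO, EC and TC.
\end{lem}

\subsection{Preference for mixing and certainty independence}

\begin{description}
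\item[Weak Preference for Mixing (WPM).] In every problem, if $x,y\in X$ and $p_i(E)=1/2$ for all $i$, then $xEy\,\R\,x$ or $xEy\,\R\,y$.
\item[Restricted Certainty Independence (RCI).] In every problem with $u_1=\dots=u_n$, for all acts $f,g$, all $x\in X$ and all $\alpha\in(0,1)$, we have $f\,\R\,g$ if and only if $f_\alpha x\,\R\,g_\alpha x$.
\end{description}

KN restrict the second axiom so that mixing with $x$ affects everyone in the same way. This is also true, whatever the tastes, when everyone regards $x$ as best or everyone regards it as worst.

\begin{description}
\item[Extreme Certainty Independence (ECI).] In every problem, for all acts $f,g$, all $x\in X$ with $u(x)\in\{\zero,\one\}$ and all $\alpha\in(0,1)$, we have $f\,\R\,g$ if and only if $f_\alpha x\,\R\,g_\alpha x$.
\end{description}

Under WP, ECI implies RCI, because of the identity
\begin{equation}\label{eq:two}
\alpha z+(1-\alpha)c\one=\beta(\gamma z)+(1-\beta)\one,\qquad \beta=1-(1-\alpha)c,\quad\gamma=\alpha/\beta,
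\end{equation}
in which $\beta,\gamma\in(0,1]$ for $\alpha\in(0,1)$ and $c\in[0,1]$. Likewise, under WP, BI and IRO, TC implies EC (Claim~\ref{cl:cont}). Every relative fair rule satisfies all eight axioms.

\subsection{Characterization of relative fair aggregation rules}

We first classify the rules that satisfy KN's axioms, with no assumption on the domain.

\begin{theorem}\label{thm:class}
Let $\Q$ be any belief domain. A rule on $\Q$ that satisfies EC also satisfies WP, BI, IRO, WPM and RCI if and only if it is induced by a family $(\succsim_K)_{K\in\mathcal K}$ such that
\begin{enumerate}[label=(\roman*),nosep]
\item each $\succsim_K$ is monotone and midpoint-convex, and
\item for some weight set $\M$, the function $m_\M$ represents the restriction of $\succsim_{K^0}$ to $Z$.
\end{enumerate}
Moreover, every family of continuous orderings with these two properties induces a rule satisfying all six axioms.
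\end{theorem}

We keep EC as a hypothesis because on some hulls it does not make the ordering continuous.\footnote{Let $n=2$ and $\Q=\{(q,q)\}$. On the hull $\{(s,1-s):0\le s\le1\}$, rank vectors by $A(s)$, where $A$ is additive and discontinuous. Split each cell of the partition generated by $f$ and $g$ into $L$ equally likely pieces. Replacing one piece of each cell by $x$ moves $A$ by $O(1/L)$, so EC holds.} In either case of Lemma~\ref{lem:single} there is no such difficulty. The rules are then exactly those given by one continuous, monotone, quasiconcave function on the cube that agrees with some $m_\M$ on $Z$.

We say that a list of axioms \textit{characterizes the relative fair rules on $\Q$} if the rules on $\Q$ satisfying it are exactly the relative fair ones. Our main result follows.

\begin{theorem}\label{thm:main}
The axioms WP, EC, BI, IRO, WPM and RCI characterize the relative fair rules on $\Q$ if and only if $\Q$ is separating and rich.
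\end{theorem}

The two conditions play different roles. Separation makes all hulls coincide, and so delivers the normalization. Richness lets RCI reach the whole cube. Each can be traded for a stronger axiom.

\begin{theorem}\label{thm:var}
Together with WP, BI, IRO and WPM,
\begin{enumerate}[label=(\alph*),nosep]
\item TC and RCI characterize the relative fair rules on $\Q$ if and only if $\Q$ is rich;
\item EC and ECI do so if and only if $\Q$ is separating;
\item TC and ECI do so if and only if $\Q$ is diverse.
\end{enumerate}
\end{theorem}

\section{Special cases}\label{sec:special}

\subsection{Mutually absolutely continuous beliefs}\label{sec:equiv}

Applications often assume that individuals agree on which events are possible. Fix $\lambda\in\mathcal P$, and let $\Q_\lambda$ consist of the profiles in which every belief has the same null sets as $\lambda$. This domain is not separating. It is rich: if $\lambda(E)=1/2$ and $z\in(0,1)^N$, the beliefs $p_i=z_i\lambda(\cdot\mid E)+(1-z_i)\lambda(\cdot\mid E^c)$ satisfy $p_i(E)=z_i$. Theorems~\ref{thm:main} and~\ref{thm:var}(a) give the following.

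\begin{corollary}
On $\Q_\lambda$, KN's six axioms admit rules that are not relative fair. With TC in place of EC, they characterize the relative fair rules.
\end{corollary}

\subsection{Aggregation without belief irrelevance}

BI is the only axiom above that links different belief profiles, and it is vacuous on a singleton domain. A rule satisfies any list of the other axioms exactly when its restriction to each $\{p\}$ does. Therefore Theorem~\ref{thm:class}, applied profile by profile, classifies the rules that satisfy KN's axioms other than BI.

A singleton $\{p\}$ is diverse exactly when its beliefs are pairwise distinct. It is separating exactly when they are pairwise singular, and then $Z(p)=[0,1]^N$, so it is also rich. Theorems~\ref{thm:main} and~\ref{thm:var}(c) thus yield the next result. For the ``only if'' parts, use a counterexample at one profile and any relative fair rule at the others.

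\begin{corollary}\label{cor:nobi}
Let $\Q$ be any belief domain.
\begin{enumerate}[label=(\alph*),nosep]
\item WP, EC, IRO, WPM and RCI characterize the belief-weighted relative fair rules on $\Q$ if and only if beliefs are pairwise singular at every $p\in\Q$.
\item WP, TC, IRO, WPM and ECI characterize them if and only if beliefs are pairwise distinct at every $p\in\Q$.
\end{enumerate}
\end{corollary}

The profiles with pairwise distinct beliefs form an open dense subset of $\mathcal P^N$ in total variation. Both strengthenings in (b) are needed: by Theorem~\ref{thm:var}(a) and (b) and the compactness of $Z(p)$, either one alone still requires pairwise singular beliefs.

\section{Discussion}\label{sec:disc}

\subsection{Comparison with Kurata and Nakamura's result}

For $\Q=\mathcal P^N$, the ``if'' part of Theorem~\ref{thm:main} is KN's Theorem~1, and Lemma~\ref{lem:single}(a) is their Lemma~1. We take from them the device of turning acts into outcomes and comparing two problems inside their union. They fill the cube in one step, using a profile at which all beliefs are pairwise singular. Proposition~\ref{prop:hull} replaces that step, and for $n\ge3$ a separating and rich domain need not contain any such profile. The passage to a weight set is a local form of the separation argument of Gilboa and Schmeidler (1989), which KN also use.

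\subsection{Comparison with Sprumont's results}

Sprumont (2019) obtains the normalization without BI from \textit{independence of inessential expansions} (IIE). This axiom permits the addition of any outcome with utility vector in $[0,1]^N$, and so it is stronger than IRO. Lemma~\ref{lem:single} and Examples~\ref{ex:sep} and~\ref{ex:div} below locate the gap between the two. At a fixed belief profile, WP, EC and IRO imply IIE if and only if beliefs are pairwise singular. With TC in place of EC, they imply it if and only if beliefs are pairwise distinct.

Under risk, Dhillon and Mertens (1999) derive the normalization from a redundancy axiom together with continuity and further conditions. Brandl (2021) does so for a planner who maximizes subjective expected utility. Peitler and Schlag (2026) show that their own characterization under risk fails if their independence axiom is weakened to a redundancy axiom. Example~\ref{ex:div} is a failure of the same kind. Lemma~\ref{lem:single}(b) shows that, under TC, arbitrarily small disagreement between every two individuals removes it.

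\subsection{Comparison of experiments}

A belief profile is an experiment in the sense of Blackwell (1953), with individuals in the role of parameters. Proposition~\ref{prop:hull} identifies the finite experiments that can be simulated exactly from finitely many draws of experiments in $\Q$. It is an elementary relative of the large-sample comparisons of Mu, Pomatto, Strack and Tamuz (2021) and of Verhagen, Tomamichel and Haapasalo (2024), where support conditions also matter. Those papers compare many copies with many copies, and we do not use their results.

\appendix
\section{Proofs}\label{app}

Since $\mathbb X$ is infinite, finitely many vectors of $K\in\mathcal K$ can always be adjoined as new outcomes to a taste profile with hull $K$. This does not change the hull. We use this fact without comment.

\subsection{Proof of Proposition~\ref{prop:hull}}

Define the $\Q$-mixture of lottery profiles $\pi^1,\dots,\pi^L$ by $\pi_i=\sum_kp_i(E_k)\pi^k_i$. Let $\Lambda$ be the smallest set of lottery profiles that contains $(\delta_v,\dots,\delta_v)$ for all $v\in V$ and is closed under $\Q$-mixtures. It is convex by Lyapunov's theorem. The map $\pi\mapsto(\sum_v\pi_i(v)v_i)_i$ commutes with $\Q$-mixtures, so it maps $\Lambda$ onto $K(V)$. We show that $\Lambda$ is the set of admissible profiles.

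\textit{Every profile in $\Lambda$ is admissible.} The profiles $(\delta_v,\dots,\delta_v)$ are admissible. Let $\pi$ be a $\Q$-mixture of admissible profiles $\pi^k$. Condition (A1) is immediate. For (A2), if $\pi_i(v)>0$, then $p_i(E_k)>0$ and $\pi_i^k(v)>0$ for some $k$, and both inequalities pass to $j$. For (A3), choose a cell $E_k$ that is non-null for all members of $T$, and then a point in $\bigcap_{i\in T}\supp\pi_i^k$.

\textit{A finite experiment.} Write $i\approx j$ if $p_i=p_j$ for all $p\in\Q$. Choose a nonempty finite list of pairs $(p^s,\mathcal E^s)$, $s=1,\dots,r$, each consisting of a profile in $\Q$ and a partition, which contains the following witnesses:
\begin{itemize}[nosep]
\item for each $i\not\approx j$, a pair with $p^s_i(E)\ne p^s_j(E)$ for some cell $E$;
\item for each $(i,j)$ that fails the hypothesis of (A2), a pair with $p^s_i(E)>0=p^s_j(E)$ for some cell $E$;
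\item for each non-overlapping $T$, a pair in which every cell is null for some member of $T$.
\end{itemize}
On $Y=\mathcal E^1\times\dots\times\mathcal E^r$, put $q_i(E^1,\dots,E^r)=\prod_sp^s_i(E^s)$. By the choice of the list:
\begin{enumerate}[label=(\alph*),nosep]
\item $q_i=q_j$ if and only if $i\approx j$;
\item if $\supp q_i\subset\supp q_j$, then $(i,j)$ satisfies the hypothesis of (A2);
\item if $T\ne\emptyset$ and $\bigcap_{i\in T}\supp q_i\ne\emptyset$, then $T$ is overlapping.
\end{enumerate}
For every $t$ and every map $h:Y^t\to V$, the profile $(q_i^{\otimes t}\circ h^{-1})_{i\in N}$ lies in $\Lambda$. Indeed, fixing the first of the $rt$ coordinates expresses it as a $\Q$-mixture of profiles of the same kind with one coordinate fewer, and induction applies.

\textit{Every admissible profile is in $\Lambda$.} Let $\pi$ be admissible and put $A_i=\supp\pi_i$. Let $\Pi$ be the set of lottery profiles $\sigma$ with $\supp\sigma_i\subset A_i$ for all $i$ and $\sigma_i=\sigma_j$ for $i\approx j$. It is a product of simplices, one for each $\approx$-class, and $\pi$ lies in its relative interior. Its vertices are the profiles $(\delta_{a^i})_i$ with $a^i\in A_i$ and $a^i=a^j$ for $i\approx j$. Fix one vertex.

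For $y\in Y^t$, put $T(y)=\{j:q_j^{\otimes t}(y)>0\}$ and $A(y)=\bigcap_{j\in T(y)}A_j$, with $A(y)=V$ if $T(y)$ is empty. By (c) and (A3), $A(y)\ne\emptyset$. Let $\iota(y)$ be an individual whose $q_{\iota(y)}$ is nearest to the empirical distribution of $y$. Set $h(y)=a^{\iota(y)}$ if this point is in $A(y)$, and otherwise let $h(y)$ be any point of $A(y)$. The resulting profile $\sigma^t=(q_i^{\otimes t}\circ h^{-1})_i$ lies in $\Lambda$. It lies in $\Pi$ by (a) and because $h(y)\in A(y)$.

Fix $i$. By the law of large numbers and (a), with $q_i^{\otimes t}$-probability tending to one, $\iota(y)\approx i$ and every point of $\supp q_i$ occurs in $y$. For such $y$, each $j\in T(y)$ has $\supp q_i\subset\supp q_j$, so $A_i\subset A_j$ by (b) and (A2). Hence $h(y)=a^i$. Therefore $\sigma^t$ converges to the chosen vertex.

It follows that the convex set $\Lambda\cap\Pi$ has closure $\Pi$. A finite-dimensional convex set has the same relative interior as its closure (Rockafellar, 1970, Theorem~6.3). Thus $\pi\in\Lambda$.

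Finally, let $V=u(X)$ for a taste profile. If $\Q$ is diverse, every profile of full-support lotteries is admissible, and such lotteries can give individual $i$ any utility in $(0,1)$. If $\Q$ is separating, (A1) and (A2) apply only to $i=j$ and only singletons are overlapping, so every lottery profile is admissible. \qed

\subsection{Proof of Lemma~\ref{lem:family}}

The hull of a problem does not depend on $p$ and is unchanged by a redundant-outcome expansion. This gives the ``if'' part.

Now assume WP, BI and IRO. By BI, each taste profile has a single social ranking of its outcomes. By IRO, applied at a suitable $p\in\Q$, this ranking is preserved when we add an outcome whose vector is a $\Q$-mixture of vectors already present. Call this an \textit{elementary addition}. Adding a duplicate of an existing vector is elementary.

\textit{Step 1. If $(X',u')$ extends $(X,u)$ and $u'(X')\subset K(u(X))$, the two rankings agree on $X$.} Every point of $K(u(X))$ arises from $u(X)$ by finitely many $\Q$-mixtures. So there is a finite set $W$ of outcomes outside $X'$, carrying among others all the vectors in $u'(X')$, such that $X\cup W$ arises from $X$ by elementary additions. The same additions lead from $X'$ to $X'\cup W$. Adding duplicates leads from $X\cup W$ to $X'\cup W$. Hence the rankings for $X$ and for $X'$ both agree on $X$ with the ranking for $X'\cup W$.

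\textit{Step 2. If two taste profiles have the same hull and each has outcomes with vectors $a$ and $b$, then they rank these outcomes in the same way.} Suppose first that the outcome sets are disjoint. Step~1 applies to their union as an extension of either one. In the union, outcomes with equal vectors are indifferent by WP, and the assertion follows. In general, compare both taste profiles with a copy of one of them on new outcomes.

By Step~2, we may define $a\succsim_Kb$ by the ranking of outcomes $a$ and $b$ in any taste profile with hull $K$ that contains them. Any three points of $K$ occur together in such a taste profile, so $\succsim_K$ is an ordering. It is monotone by WP. Given acts $f,g$ in a problem with hull $K$, add outcomes with vectors $U(f)$ and $U(g)$. By IRO and WP, $f\,\R\,g$ if and only if $U(f)\succsim_KU(g)$. \qed

\subsection{Three auxiliary claims}

\begin{claim}\label{cl:cont}
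Let a rule be induced by a family of monotone orderings.
\begin{enumerate}[label=(\alph*),nosep]
\item EC implies that $\succsim_K$ is continuous whenever $\zero,\one\in K$.
\item TC implies that every $\succsim_K$ is continuous.
\item If every $\succsim_K$ is continuous, EC holds.
\item WPM holds if and only if every $\succsim_K$ is midpoint-convex.
\end{enumerate}
\end{claim}

\begin{proof}
(a) Let $a\succ_Kb$ and $i\in N$. Apply EC with $x=\one$ in a problem with hull $K$ that has the outcomes $a$, $b$ and $\one$. Choose a cell $E$ with $p_i(E)>0$. Then $b'=U(\one Eb)\in K$ satisfies $a\succ_Kb'$ and $b'\ge b$, and $b'_i>b_i$ unless $b_i=1$. Repeating this for $i=1,\dots,n$ gives $b''\in K$ with $a\succ_Kb''$ and, for every $i$, either $b''_i>b_i$ or $b''_i=1$. The set $\{z\in K:z\le b''\}$ is a neighborhood of $b$ in $K$, and all its points are strictly worse than $a$. The argument for upper contour sets is symmetric, with $x=\zero$.

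(b) Let $a^t\succsim_Kb^t$, with $a^t\to a\in K$ and $b^t\to b\in K$. Adjoin two outcomes with vectors $a^t$ and $b^t$ to a fixed problem with hull $K$. These problems and their limit all have hull $K$, so TC gives $a\succsim_Kb$.

(c) Partition $\Omega$ into $L$ cells of probability $1/L$ for everyone. Changing an act on one cell moves each coordinate of its utility vector by at most $1/L$. Take $L$ large.

(d) If $p_i(E)=1/2$ for all $i$, then $U(xEy)=\frac12(u(x)+u(y))$. Such an event always exists.
\end{proof}

\begin{claim}\label{cl:rep}
Let $K\subset[0,1]^N$ be convex and contain $\zero$ and $\one$. A continuous monotone ordering on $K$ is represented by a unique function $\psi$ with $\psi(c\one)=c$ for $c\in[0,1]$. This function is continuous, and it is quasiconcave if the ordering is midpoint-convex.
\end{claim}

\begin{proof}
For $z\in K$, the sets $\{c:z\succsim c\one\}$ and $\{c:c\one\succsim z\}$ are closed and nonempty and cover $[0,1]$. So they meet, and by monotonicity they meet in a single point $\psi(z)$. The sets $\{\psi>c\}$ and $\{\psi<c\}$ are strict contour sets, hence open. A relatively closed subset of $K$ that contains the midpoint of any two of its points is convex.
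\end{proof}

\begin{claim}\label{cl:min}
Let $K$ and $\psi$ be as in Claim~\ref{cl:rep}, with $\psi$ quasiconcave. Let $D\subset K$ be nonempty, and suppose that
\begin{equation}\label{eq:lin}
\psi(\alpha z+(1-\alpha)c\one)=\alpha\psi(z)+(1-\alpha)c\qquad(z\in D,\ 0<\alpha<1,\ 0\le c\le1).
\end{equation}
Then $\psi=m_\M$ on $D$ for some weight set $\M$.
\end{claim}

\begin{proof}
Put $G=\{w\in K:\psi(w)\ge\frac12\}$ and $\M=\{\mu\in\Delta_N:\mu\cdot w\ge\frac12\text{ for all }w\in G\}$. The set $G$ is convex, and $\M$ is closed and convex. Fix $z\in D$, write $s=\psi(z)$, and put
\[
y=\tfrac12z+\tfrac12(1-s)\one,\qquad y'=\tfrac12y+\tfrac14\one=\tfrac14z+\tfrac34\cdot\tfrac{2-s}{3}\one.
\]
By \eqref{eq:lin}, $\psi(y)=\psi(y')=\frac12$. By monotonicity, $G$ is disjoint from $\{w\in\mathbb R^N:y'\gg w\}$. Separating these two convex sets gives $\mu\in\Delta_N$ with $\mu\cdot w\ge\mu\cdot y'$ for all $w\in G$. Now $y'$ is the midpoint of $y$ and $\frac12\one$, both of which lie in $G$. Hence $\mu\cdot y=\mu\cdot y'=\frac12$. Thus $\mu\in\M$ and $m_\M(y)=\frac12$. Since $m_\M(y)=\frac12m_\M(z)+\frac12(1-s)$, we get $m_\M(z)=s$.
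\end{proof}

\subsection{Proof of Lemma~\ref{lem:single}}

Take the family from Lemma~\ref{lem:family}, and let $\succsim^*$ be its ordering on the cube. In both cases, Claims~\ref{cl:cont} and~\ref{cl:rep} give a function $\psi$ that represents $\succsim^*$. In case (a), the cube is the only hull by Proposition~\ref{prop:hull}, and we are done.

In case (b), we show that each $\succsim_K$ is the restriction of $\succsim^*$. First let $a\succsim_Kb$. Take a problem with hull $K$ that has outcomes $a$ and $b$. Adjoin $2^n$ outcomes with vectors $(1-\frac1t)w+\frac1{2t}\one$, $w\in\{0,1\}^N$. These vectors lie in $(0,1)^N$, which is included in $K$ by Proposition~\ref{prop:hull}, so the hull remains $K$. As $t\to\infty$, the limit problem has the cube as its hull. TC gives $a\succsim^*b$.

Next let $a\succ_Kb$. The sets $\{z\in K:a\succ_Kz\}$ and $\{z\in K:z\succ_Kb\}$ are nonempty, relatively open by Claim~\ref{cl:cont}(b), and cover the connected set $K$. So their intersection is nonempty and relatively open. Since $(0,1)^N\subset K\subset[0,1]^N$, it contains a ball, and hence two points $z\gg z'$. By the previous paragraph and monotonicity, $a\succsim^*z\succ^*z'\succsim^*b$.

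For the converse, use Lemma~\ref{lem:family}, Claim~\ref{cl:cont}(c), and the continuity of $U(f)$ in $u$. \qed

\subsection{Proof of Theorem~\ref{thm:class}}

By Lemma~\ref{lem:family} and Claim~\ref{cl:cont}(d), the axioms WP, BI, IRO and WPM are equivalent to the existence of an inducing family that satisfies (i). It remains to show that RCI is then equivalent to (ii).

A problem with $u_1=\dots=u_n$ has hull $K^0$. In such a problem every act has its utility vector in $Z(p)$, because
\[
U(f)=\int_0^1\big(p_i\{\omega:u_1(f(\omega))>s\}\big)_{i\in N}\,ds
\]
is a finite convex combination of points of $Z(p)$. Since $m_\M$ satisfies \eqref{eq:lin}, condition (ii) implies RCI.

Conversely, assume RCI. By Claims~\ref{cl:cont}(a) and~\ref{cl:rep}, $\succsim_{K^0}$ is represented by a continuous quasiconcave $\psi$ with $\psi(c\one)=c$. Let $z=(p_i(E))_i$ with $p\in\Q$, and let $c\in[0,1]$. Consider the problem with beliefs $p$ and outcomes $\zero$, $\one$, $\psi(z)\one$ and $c\one$. In it, the act $\one E\zero$ is indifferent to the outcome $\psi(z)\one$. By RCI, they remain indifferent after both are mixed with $c\one$. This is \eqref{eq:lin} for $D=Z$, and Claim~\ref{cl:min} gives (ii).

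The last assertion of the theorem follows from Claim~\ref{cl:cont}(c). \qed

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:var}}

Relative fair rules satisfy all the axioms, by Lemma~\ref{lem:single}, the concavity of $m_\M$, and \eqref{eq:lin}.

\textit{Sufficiency of the domain conditions.} In each of the four cases Lemma~\ref{lem:single} applies, because rich domains are diverse. So the rule is given by a single continuous $\psi$, which is quasiconcave by WPM.

Suppose that RCI holds and $\Q$ is rich. The proof of Theorem~\ref{thm:class} gives $\psi=m_\M$ on $Z$, and by continuity on the whole cube.

Suppose instead that ECI holds. For $z\in[0,1]^N$, apply it to the indifferent outcomes $z$ and $\psi(z)\one$, in a problem whose outcomes also include all vertices of the cube. This gives
\[
\psi(\alpha z)=\alpha\psi(z),\qquad\psi(\alpha z+(1-\alpha)\one)=\alpha\psi(z)+1-\alpha\qquad(0<\alpha\le1).
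\]
By \eqref{eq:two}, equation \eqref{eq:lin} holds with $D=[0,1]^N$. Claim~\ref{cl:min} gives $\psi=m_\M$.

\textit{Necessity of the domain conditions.} Example~\ref{ex:sep} shows that separation is necessary in Theorems~\ref{thm:main} and~\ref{thm:var}(b). Example~\ref{ex:div} shows that diversity is necessary in Theorem~\ref{thm:var}(c). Example~\ref{ex:rich} shows that richness is necessary in Theorems~\ref{thm:main} and~\ref{thm:var}(a).

In the first two examples, each problem is ranked by a weighted sum with weights in $\Delta_N$ that do not depend on beliefs. So WP, EC, BI, WPM, RCI and ECI hold in both.

\begin{example}[$\Q$ is not separating]\label{ex:sep}
Let $\{i,j\}$ be overlapping, $i\ne j$. Rank acts by $U_i$ if some outcome is best for both $i$ and $j$, and by $U_j$ otherwise. Suppose that $U_i(f)=U_j(f)=1$. Some outcome of $f$ has positive probability for both individuals, and it must be best for both. So a redundant-outcome expansion never changes which case applies, and IRO holds. With outcomes $e_1,\dots,e_n$, society strictly prefers $e_j$ to $e_i$. Adding $\one$ reverses this ranking, so the rule is not relative fair.
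\end{example}

\begin{example}[$\Q$ is not diverse]\label{ex:div}
Let $i\ne j$ and $p_i=p_j$ for all $p\in\Q$. Put $\theta=\max_{x\in X}|u_i(x)-u_j(x)|$, and rank acts by $\theta U_i+(1-\theta)U_j$. Every act satisfies $|U_i(f)-U_j(f)|\le\theta$, so IRO holds. Since $\theta$ is continuous in $u$, TC holds. With outcomes $\zero$, $\one$ and $\frac12e_j$, society strictly prefers $\frac12e_j$ to $\zero$. Adding $e_j$ makes them indifferent, so the rule is not relative fair.
\end{example}

\begin{example}[$\Q$ is not rich]\label{ex:rich}
The closure $\bar Z$ contains the diagonal and is closed under convex combinations with diagonal points. Every nonconstant vector in the cube is a convex combination of a diagonal point and a vector with smallest coordinate $0$ and largest coordinate $1$. Hence there are $w\in[0,1]^N\setminus\bar Z$ and individuals $i,j$ with $w_i=1$ and $w_j=0$.

Let $z^\perp$ be the projection of $z$ orthogonal to $\one$, let $\|\cdot\|$ be the Euclidean norm, and put $\rho=1/(2n)$. The weight set $\M=\{\frac1n\one+d:d\cdot\one=0,\ \|d\|\le\rho\}$ has
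\[
m_\M(z)=\tfrac1n\one\cdot z-\rho\|z^\perp\|.
\]
Put $\mu=\frac1n\one-\rho w^\perp/\|w^\perp\|$, so that every coordinate of $\mu$ is at least $\rho$. Define
\[
\varphi(z)=\big(\mu\cdot z-m_\M(z)\big)+\tfrac\rho2(1-z_i+z_j).
\]
Both terms are nonnegative on the cube. By the Cauchy--Schwarz inequality, the first vanishes exactly when $z=\kappa w+c\one$ for some $\kappa\ge0$ and $c\in\mathbb R$. The second vanishes exactly when $z_i=1$ and $z_j=0$. So $w$ is the only zero of $\varphi$ in the cube, and $\varepsilon=\frac12\min_{\bar Z}\varphi$ is positive.

The function $\ell=m_\M+\varphi-\varepsilon$ is affine, with positive coefficients on all coordinates. Therefore $\psi=\min\{m_\M,\ell\}$ is continuous, concave and monotone. It equals $m_\M$ on a neighborhood of $\bar Z$, while $\psi(w)=m_\M(w)-\varepsilon$. By Lemma~\ref{lem:single} and Theorem~\ref{thm:class}, the rule given by $\psi$ satisfies WP, EC, TC, BI, IRO, WPM and RCI.

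If this rule were relative fair, the uniqueness in Claim~\ref{cl:rep} would make $\psi$ equal to some $m_{\M'}$, and hence positively homogeneous. But $\psi(\alpha w)=\alpha m_\M(w)\ne\alpha\psi(w)$ for small $\alpha>0$. \qed
\end{example}

\section{Generalization}\label{app:gen}

Corollary~\ref{cor:nobi}(b) stops at profiles where two beliefs coincide. Continuity in beliefs extends it to those profiles, apart from problems of pure conflict.

Call a problem \textit{antagonistic} if, for some nonempty group $B$ of individuals with a common belief, there are no acts $f,g$ such that $U_i(f)>U_i(g)$ for all $i\in B$. Let $\mathcal D^\circ$ be the set of all other problems, with $p$ ranging over $\mathcal P^N$. It contains every problem with pairwise distinct beliefs, and every problem in which two acts are strictly Pareto ranked.

\begin{description}
\item[Profile Continuity (PC).] Let problems $(X,u^t,p^t)$ in the domain converge to a problem $(X,u,p)$ in the domain, with beliefs converging in total variation. If $f\,\R\,g$ for every $t$, then $f\,\R\,g$ in the limit problem.
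\end{description}

\begin{theorem}\label{thm:gen}
A rule defined on $\mathcal D^\circ$ satisfies WP, PC, IRO, WPM and ECI if and only if it is belief-weighted relative fair, with $p\mapsto\M(p)$ continuous in the Hausdorff metric. The statement is false if $\mathcal D^\circ$ is replaced by the set of all problems.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:gen}}

The ``if'' part follows from the continuity of $m_\M(z)$ in $(\M,z)$. For the converse, form hulls with respect to the singleton domains $\{p\}$.

A problem is in $\mathcal D^\circ$ exactly when its hull contains vectors $y\gg y'$. Indeed, if such vectors exist, (A1) provides two lotteries that any given common-belief group ranks strictly in the same way, and these lotteries can be realized by acts. Conversely, for a problem in $\mathcal D^\circ$, choose such a pair of lotteries for each maximal common-belief group. Perturb them to have full support, and apply Proposition~\ref{prop:hull}.

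The proofs of Lemma~\ref{lem:family} and Claim~\ref{cl:cont}(b) compare only problems with the same hull. They therefore give a continuous monotone ordering $\succsim_{p,K}$ on each hull $K$ of a problem in $\mathcal D^\circ$ with beliefs $p$. The argument with ECI in the proof of Theorem~\ref{thm:var} uses only problems whose hull is the cube. It shows that the ordering on the cube is represented by $\psi_p=m_{\M(p)}$ for some weight set $\M(p)$.

\textit{The weight sets vary continuously.} Let $p^t\to p$ and $z\in[0,1]^N$, and put $c^t=\psi_{p^t}(z)$. Apply PC to the problems with beliefs $p^t$ whose outcomes are $z$, $c^t\one$ and the vertices of the cube. Every limit point of $(c^t)$ then equals $\psi_p(z)$. The functions $\psi_{p^t}$ are $1$-Lipschitz in the supremum norm, so they converge uniformly on the cube. Since $m_\M(2z-\one)=2m_\M(z)-1$, the support functions of $\M(p^t)$ converge uniformly on the unit ball. This is Hausdorff convergence to $\M(p)$.

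\textit{Each $\succsim_{p,K}$ is represented by $\psi_p$.} If the beliefs are pairwise distinct, this is Lemma~\ref{lem:single}(b). For general $p$, choose pairwise distinct beliefs $r_1,\dots,r_n$, for instance by conditioning $p_1$ on disjoint non-null events. The profiles $p^t=(1-\frac1t)p+\frac1tr$ converge to $p$ and have pairwise distinct beliefs for all large $t$. If $a,b\in K$ and $\psi_p(a)>\psi_p(b)$, then $\psi_{p^t}(a)>\psi_{p^t}(b)$ for large $t$. Apply PC to a fixed taste profile that has hull $K$ at $p$ and contains the outcomes $a$ and $b$. This gives
\begin{equation}\label{eq:weak}
\psi_p(a)>\psi_p(b)\implies a\succsim_{p,K}b.
\end{equation}
Fix $y\gg y'$ in $K$.

Suppose that $\psi_p(a)>\psi_p(b)$. Choose $z$ on the segment from $a$ to $b$ whose value lies strictly between theirs. Put $z^+=(1-\varepsilon)z+\varepsilon y$ and $z^-=(1-\varepsilon)z+\varepsilon y'$. For small $\varepsilon>0$, \eqref{eq:weak} and monotonicity give $a\succsim_{p,K}z^+\succ_{p,K}z^-\succsim_{p,K}b$.

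Suppose that $\psi_p(a)=\psi_p(b)=s$. If some $z\in K$ has $\psi_p(z)>s$, then concavity gives $\psi_p((1-\varepsilon)a+\varepsilon z)>s$ for all $\varepsilon\in(0,1)$. Otherwise,
\[
\psi_p((1-\varepsilon)b+\varepsilon y')<\psi_p((1-\varepsilon)b+\varepsilon y)\le s.
\]
In either case, \eqref{eq:weak} and the continuity of $\succsim_{p,K}$ give $a\succsim_{p,K}b$ as $\varepsilon\to0$. By symmetry, $a$ and $b$ are indifferent. This completes the proof on $\mathcal D^\circ$.

\textit{The restriction cannot be removed.} On the set of all problems, declare all acts indifferent when $p_1=p_2$ and $u_1+u_2\equiv1$, and rank acts by $\min_iU_i$ otherwise. The exceptional problems form a closed set, so PC holds. A problem is exceptional exactly when its redundant-outcome expansions are, so IRO holds. No two acts in an exceptional problem are strictly Pareto ranked, so WP holds. WPM and ECI are clear.

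Problems containing all vertices of the cube force $m_{\M(p)}(z)=\min_iz_i$ for every $p$. Yet in the exceptional problem with outcomes $e_1$ and $\one-e_1$, a fair coin toss is indifferent to both outcomes, although it has a higher minimum utility. So this rule is not belief-weighted relative fair. \qed

\end{document}
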